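\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zd}{\mathbb{Z}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemme}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\begin{document}

\title[Critical extinction by counting forks]{A short proof that the critical
branching random walk in a random environment dies out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a branching random walk on $\Zd$ whose offspring distributions are
i.i.d.\ in time and space. Comets and Yoshida conjectured that it dies out when
the free energy $\Psi$ of the associated directed polymer is zero, and Garet and
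Marchand proved this by a block construction. We give a short proof under the
same assumptions, by counting the forks of the genealogical tree. It needs no
renormalization, no FKG inequality and no comparison with percolation. It also
shows that the critical process is alive at time $T$ with probability
$O(T^{-1/6})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branching random walks in random environment}

Set $\N=\{0,1,\dots\}$ and $\N^*=\N\setminus\{0\}$. An environment is a family
$\mathbf q=(q_{t,x})_{(t,x)\in\N\times\Zd}$ of probability measures on $\N$. In
a fixed environment, the population evolves as follows.
\begin{itemize}
\item Generation $0$ consists of a single particle, placed at the origin.
\item A particle of generation $t$ placed at $x$ picks a uniform neighbor $y$
of $x$ and, independently, an integer $k$ with law $q_{t,x}$. It gives $k$
children to generation $t+1$, all placed at $y$. Distinct particles make
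independent choices.
\end{itemize}
When the $q_{t,x}$ are i.i.d.\ with law $\gamma$, this is the branching random
walk in random environment (BRWRE). The law $\gamma$ is fixed throughout, and
$\P$ and $\E$ stand for the annealed probability and expectation. Let $N_t$ be
the size of generation $t$, and let
$$\theta_t=\P(N_t>0),\qquad\text{so that}\qquad
\theta_t\downarrow\P(\mathrm{survival})\quad\text{as }t\to\infty.$$
Writing $m_{t,x}=\sum_{k}kq_{t,x}(k)$, we make two assumptions:
\begin{align}
\kappa&:=\E\big[m_{0,0}+m_{0,0}^{-1}\big]<+\infty,\label{hyp1}\\
\beta&:=\E\big[1-q_{0,0}(0)-q_{0,0}(1)\big]>0.\label{hyp2}
\end{align}
The second one is equivalent to $\P(q_{0,0}(0)+q_{0,0}(1)<1)>0$.

\subsection{The Comets--Yoshida conjecture and the Garet--Marchand Theorem}

Let $(S_t)_{t\ge0}$ be the simple random walk on $\Zd$ started at $0$, with law
$P_S$. The directed polymer associated with the BRWRE has partition function
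$$Z_t=\int\prod_{u=0}^{t-1}m_{u,S_u}\,dP_S.$$
Given $\mathbf q$, a particle at $(t,x)$ sends on average $m_{t,x}/(2d)$
children to each neighbor of $x$. Summing over paths, we get
\begin{equation}\label{moyenne}
Z_t=\E[N_t\mid\mathbf q].
\end{equation}
Under \eqref{hyp1}, the free energy
$$\Psi=\lim_{t\to\infty}\frac1t\,\E[\log Z_t]$$
exists (see \cite{CY}, or Remark~\ref{vitesse} below). Comets and
Yoshida~\cite{CY} showed that the process dies out if $\Psi<0$, and that, under
an additional integrability condition, it can survive if $\Psi>0$. They
conjectured extinction for $\Psi=0$, and Garet and Marchand~\cite{GM} settled
the question.

\begin{theorem}[Garet--Marchand]\label{letheoreme}
Under \eqref{hyp1} and \eqref{hyp2},
$$(\Psi=0)\Longrightarrow(\P(\mathrm{survival})=0).$$
\end{theorem}

The statement in~\cite{GM} also assumes $\P(q_{0,0}(0)>0)>0$, which we shall
not use. The proof there follows Bezuidenhout and Grimmett~\cite{BG}: a
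surviving process dominates a supercritical oriented percolation of blocks, so
it still survives after a small thinning, which lowers $\Psi$. Gantert and
Junk~\cite{GJ} later used the same method for a branching random walk among
disasters. Our purpose is to give a direct proof.

The closest precedent for our approach is the work of Fukushima and
Yoshida~\cite{FY} on products of i.i.d.\ random matrices with entries in
$\{0\}\cup[1,+\infty)$. They prove, outside trivial cases, that survival forces
exponential growth, and they deduce extinction when the total mass $M_t$
satisfies $\E[\log(1+M_t)]=o(t)$. We use the same criterion. Their proof builds
a single path that often meets weights larger than $1$, and relies on the
absence of weights in $(0,1)$. It does not cover the weights $m_{t,x}/(2d)$,
and we average over a whole generation instead.

Our count takes place in the reduced tree, a classical object for
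Galton--Watson processes~\cite{FS}. The idea of playing a positive density of
branch points against subexponential growth goes back to the trifurcation
argument of Burton and Keane~\cite{BK}.

\subsection{Strategy of the proof}

We bound $\E[\log(1+N_T)]$ from both sides. The lower bound is the main point.

\begin{propo}\label{minoration}
For every $T\ge1$, \quad $\E[\log(1+N_T)]\ge(\beta\log2)\,T\,\theta_T^3$.
\end{propo}

The upper bound expresses the familiar self-averaging of $\log Z_T$. We write
$a^+=\max(a,0)$.

\begin{lemme}\label{majoration}
For every $T\ge1$, \quad
$\E[\log(1+N_T)]\le(\E[\log Z_T])^++2\sqrt{\kappa T}$.
\end{lemme}

\begin{proof}[Proof of Theorem~\ref{letheoreme}]
The two bounds give
\begin{equation}\label{bilan}
(\beta\log2)\,\theta_T^3\le
\Big(\frac1T\,\E[\log Z_T]\Big)^++2\sqrt{\frac{\kappa}{T}}.
\end{equation}
Letting $T\to\infty$, we obtain
$(\beta\log2)\,\P(\mathrm{survival})^3\le\Psi^+=0$.
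\end{proof}

Lemma~\ref{majoration} is proved in Section~\ref{secvar}, and
Proposition~\ref{minoration} in Section~\ref{secfork}.

\section{Notations and variance inequality}\label{secvar}

We keep track of the genealogy with the usual labels. Particles are finite
words on $\N^*$, and the ancestor is the empty word $\varnothing$. To each word
$v$, attach a uniform variable $U_v$ on $(0,1)$ and a uniform unit vector $D_v$
of $\Zd$, all independent of each other and of $\mathbf q$. A particle $v$ of
generation $t$ placed at $x$ has the children $v1,\dots,vk$, placed at $x+D_v$,
where $k$ is the least integer such that
$q_{t,x}(0)+\dots+q_{t,x}(k)\ge U_v$. We count each particle among its own
descendants.

Let $\mathcal F_t$ be generated by the $q_{s,x}$ with $s<t$, $x\in\Zd$, and by
the $(U_v,D_v)$ with $v$ of length less than $t$. The particles of generation
$t$ and their positions are $\mathcal F_t$-measurable. If $v$ is such a
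particle, placed at $x$, its descendants are built from the shifted family
$\big((q_{t+s,x+y})_{s,y},(U_{vw},D_{vw})_w\big)$. For fixed $v$ and $x$, this
family is independent of $\mathcal F_t$ and has the same law as the original
one. Therefore:
\begin{itemize}
\item[$(R)$] Given $\mathcal F_t$, the tree of descendants of each particle of
generation $t$ has the law of the whole genealogical tree under $\P$.
\end{itemize}
These trees share an environment and need not be independent. Property $(R)$
only concerns their marginal laws.

Concentration of $\log Z_T$ is classically obtained by treating the environment
one time layer at a time, see \cite{CSY,CY}. A variance bound is enough for us.
We get it from the Efron--Stein inequality \cite[Theorem~3.1]{BLM}: if $X$ is a
square integrable function of independent random elements
$\xi_0,\dots,\xi_{T-1}$, and if each $X_s$ is a square integrable function of
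$(\xi_u)_{u\ne s}$, then $\Var X\le\sum_{s}\E[(X-X_s)^2]$.

\begin{proof}[Proof of Lemma~\ref{majoration}]
The function $g(r)=r+1/r$ is convex on $(0,+\infty)$, and
$(\log r)^2\le2\cosh(\log r)=g(r)$. For $0\le s<T$, define $Z_T^{(s)}$ like
$Z_T$, but with the factor $m_{s,S_s}$ left out. By Jensen's inequality,
$\E[g(Z_T)]\le\E[m_{0,0}]^T+\E[m_{0,0}^{-1}]^T$. So $\log Z_T$ is square
integrable, and likewise $\log Z_T^{(s)}$. Now
$$\frac{Z_T}{Z_T^{(s)}}=\sum_x\alpha_x\,m_{s,x},\qquad\text{where}\quad
\alpha_x=\frac1{Z_T^{(s)}}\int\mathbf 1_{\{S_s=x\}}
\prod_{u<T,\ u\ne s}m_{u,S_u}\,dP_S.$$
The probability vector $(\alpha_x)_x$ is independent of the layer
$\xi_s=(q_{s,x})_{x\in\Zd}$. Hence
$$\E\big[(\log Z_T-\log Z_T^{(s)})^2\big]
\le\E\Big[g\Big(\sum_x\alpha_xm_{s,x}\Big)\Big]
\le\E\Big[\sum_x\alpha_x\,g(m_{s,x})\Big]=\kappa,$$
and the Efron--Stein inequality yields $\Var(\log Z_T)\le\kappa T$. Using
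\eqref{moyenne} with Jensen's inequality, and then the Cauchy--Schwarz
inequality, we get
\begin{align*}
\E[\log(1+N_T)]\le\E[\log(1+Z_T)]&\le\log2+\E[(\log Z_T)^+]\\
&\le\log2+(\E[\log Z_T])^++\sqrt{\kappa T}.
\end{align*}
Finally, $\log2\le\sqrt{\kappa T}$ because $\kappa\ge2$.
\end{proof}

\section{Counting the forks}\label{secfork}

\subsection*{Outline of proof}

Fix $T\ge1$. Call a particle \emph{lasting} if it has a descendant in
generation $T$, and call it a \emph{fork} if at least two of its children are
lasting. For $0\le t<T$, let $F_t$ be the number of forks in generation $t$,
and let
$$\rho_t=F_t/N_t\in[0,1]$$
be their proportion, with $\rho_t=0$ if $N_t=0$. We show that the number of
lasting particles is multiplied at step $t$ by at least $2^{\rho_t}$, and then
that $\E[\rho_t]\ge\beta\theta_T^3$.

\subsection{A deterministic property of the genealogical tree}

\begin{lemme}\label{arbre}
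$\displaystyle\log(1+N_T)\ge(\log2)\sum_{t=0}^{T-1}\rho_t$.
\end{lemme}

\begin{proof}
If $N_T=0$, there is no fork and both sides vanish. Suppose that $N_T>0$, and
let $I_t\le N_t$ be the number of lasting particles in generation $t$. Then
$I_0=1$ and $I_T=N_T$. For $t<T$, each of these $I_t$ particles has a lasting
child, and $F_t$ of them have at least two. Since $1+r\ge2^r$ on $[0,1]$,
$$I_{t+1}\ge I_t+F_t=I_t+\rho_tN_t\ge(1+\rho_t)I_t\ge2^{\rho_t}I_t.$$
Thus $N_T\ge2^{\rho_0+\dots+\rho_{T-1}}$.
\end{proof}

\subsection{From survival to forks}

\begin{lemme}\label{fourches}
For $0\le t<T$, \quad $\E[\rho_t]\ge\beta\,\theta_T^3$.
\end{lemme}

\begin{proof}
Set $n=T-t$, and let $\varphi_n$ be the probability that at least two children
of the ancestor have descendants in generation $n$. By $(R)$, given
$\mathcal F_t$, each particle of generation $t$ is a fork with probability
$\varphi_n$. By linearity, $\E[F_t\mid\mathcal F_t]=\varphi_nN_t$, so
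$$\E[\rho_t]=\varphi_n\,\P(N_t>0)=\varphi_n\theta_t.$$

To bound $\varphi_n$, let $h(y)$ be the probability, in the fixed environment
$\mathbf q$, that a particle of generation $1$ placed at $y$ has a descendant
in generation $n$. It is a function of $(q_{s,x})_{s\ge1,\,x\in\Zd}$, hence is
independent of $q_{0,0}$, and $\E[h(y)]=\theta_{n-1}$ by translation
invariance. Given $\mathbf q$ and the choices made by the ancestor, its
children have independent trees of descendants. Considering only the first two
children, we obtain
\begin{align*}
\varphi_n&\ge\frac1{2d}\sum_{\|y\|_1=1}
\E\big[(1-q_{0,0}(0)-q_{0,0}(1))\,h(y)^2\big]\\
&=\frac{\beta}{2d}\sum_{\|y\|_1=1}\E[h(y)^2]\ \ge\ \beta\,\theta_{n-1}^2.
\end{align*}
As $\theta_t\ge\theta_T$ and $\theta_{n-1}\ge\theta_T$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{minoration}}

Take expectations in Lemma~\ref{arbre}, and apply Lemma~\ref{fourches} to each
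of the $T$ terms. \qed

\medskip
The proof of Theorem~\ref{letheoreme} is now complete. We end with two
by-products.

\begin{rema}\label{vitesse}
Inequality \eqref{bilan} gives a rate of extinction. Recall that
$\E[\log Z_t]$ is superadditive \cite{CSY}. Indeed, by the Markov property of
$S$, the ratio $Z_{s+t}/Z_s$ is a convex combination of variables distributed
as $Z_t$, with weights independent of these variables. By concavity of the
logarithm, $\E[\log Z_{s+t}]\ge\E[\log Z_s]+\E[\log Z_t]$. So the limit $\Psi$
exists, $\E[\log Z_T]\le T\Psi$, and
$$\forall T\ge1\qquad\P(N_T>0)^3\le
\frac{\Psi^++2\sqrt{\kappa/T}}{\beta\log2}.$$
In particular, $\P(N_T>0)=O(T^{-1/6})$ when $\Psi=0$. We do not claim that
this exponent is optimal.
\end{rema}

\begin{rema}
Independence of the environment in space was never used.
Theorem~\ref{letheoreme} and Remark~\ref{vitesse} hold, with the same proofs,
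whenever the layers $(q_{t,x})_{x\in\Zd}$, $t\in\N$, are i.i.d.\ and their law
is invariant under the translations of $\Zd$.
\end{rema}

\end{document}
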